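\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\I}{\mathds{1}}
\newcommand{\vth}{\vartheta}
\newcommand{\thL}{\vartheta^{\mathrm{L}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
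\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}

\title[Invariant subalgebras, normal coideals and extensions]{Invariant subalgebras, normal coideals and extensions of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every normal coideal of a locally compact quantum group $\GG$ is strongly normal, and hence is the algebra of functions on the quotient of $\GG$ by a closed quantum subgroup. Equivalently, every von Neumann subalgebra $\sM\subset\Linf(\GG)$ with $\Delta_\GG(\sM)\subset\sM\vtens\sM$ is preserved by the unitary antipode and the scaling group, and so has Haar weights of its own. This extends the Takesaki--Tatsuuma theorem to all locally compact quantum groups and answers a question of J\'oziak, Kasprzak and So{\l}tan. As an application we classify the quantum groups with projection which are extensions: they are exactly the semidirect products in which the action passes through a classical group.
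\end{abstract}

\maketitle

\section{Introduction}

In \cite{ext} Kasprzak and So{\l}tan determined when a locally compact quantum group $\GG$ with projection onto $\HH$ is an extension of $\HH$ in the sense of Vaes and Vainerman \cite{VV}. They used two properties of a coideal in $\Linf(\GG)$. One is \emph{normality}, which is invariance under the adjoint action. The other is \emph{strong normality}, which means that the coideal equals $\Linf(\GG/\KK)$ for a closed quantum subgroup $\KK$. Their main result \cite[Theorem 6.3]{ext} says that for the particular coideal $\Linf(\HH)$ the two properties are equivalent, and that they hold exactly when $\Linf(\HH)$ commutes with $\Linf(\GG/\HH)$. The equivalence of the two properties is obtained there for coideals already known to be algebras of functions on quantum groups (\cite[Theorem 4.6]{ext}, which goes back to \cite[Theorem 2.11]{VV2}).

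We show in Theorem \ref{normalThm} that normality and strong normality are equivalent for \emph{every} coideal of \emph{every} locally compact quantum group. Under co-duality this becomes Theorem \ref{main}: a von Neumann subalgebra $\sM\subset\Linf(\GG)$ which is \emph{invariant}, i.e.~satisfies $\Delta_\GG(\sM)\subset\sM\vtens\sM$, is automatically preserved by the unitary antipode and by the scaling group. Both of these assumptions can therefore be deleted from the theorem of Baaj and Vaes \cite[Proposition A.5]{BV} which provides $\sM$ with Haar weights.

For classical groups and their duals this is the theorem of Takesaki and Tatsuuma \cite{TT}. For compact $\GG$ it suffices to restrict the Haar state. For discrete $\GG$ it follows from a theorem of Neshveyev and Yamashita \cite[Theorem 3.1]{NY}, which extends earlier work of Tomatsu \cite{Tom}. Quotients by compact quantum subgroups were characterized by Salmi \cite{Sal} and by Kasprzak and Khosravi \cite{KK}, who combine normality with expectation or integrability conditions. J\'oziak, Kasprzak and So{\l}tan \cite{JKS} proved that an invariant subalgebra is preserved by the unitary antipode if it is generated by the coefficients of a representation and is preserved by the scaling group. They raised the general question in \cite[Introduction and Section 1.4]{JKS}, and to our knowledge it has remained open.

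The difficulty is that no invariant weight on $\sM$ is available in advance. We start from an arbitrary weight and use the fact that $\GG$ acts on $\sM$ from both sides. The left and the right crossed product embed into one von Neumann algebra, where a single modular group preserves both. The relative commutant of the former in the latter is the co-dual of $\sM$. This lets us compute the modular group and the modular conjugation of the dual weight on the co-dual. The first gives invariance of $\sM$ under the scaling group and the second gives invariance under the unitary antipode.

Section \ref{Prel} lists the results we rely on. Theorem \ref{main} is proved in Section \ref{invSect} and translated into the language of normal coideals in Section \ref{normalSect}. In Section \ref{projSect} we return to quantum groups with projection and extend the commutation criterion of \cite{ext} to all coideals contained in $\Linf(\HH)$. In Section \ref{extSect} the criterion is turned into a classification of the quantum groups with projection which are extensions (Theorem \ref{class}). Section \ref{exSect} treats direct products and Hopf images.

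\section{Preliminaries}\label{Prel}

\subsection{Locally compact quantum groups}

We work with locally compact quantum groups in the sense of \cite{KV,KVvN} and keep the conventions of \cite{ext}. Thus $\Ltwo(\GG)$ is the G.N.S.~space of the right Haar weight, and the Kac--Takesaki operator $W=W^\GG\in\Linf(\hh{\GG})\vtens\Linf(\GG)$ satisfies
\[
\begin{aligned}
\Delta_\GG(x)&=W(x\tens\I)W^*,&\qquad(\id\tens\Delta_\GG)W&=W_{12}W_{13},\\
\Delta_{\hh{\GG}}(y)&=\chi\bigl(W^*(\I\tens y)W\bigr),&(\Delta_{\hh{\GG}}\tens\id)W&=W_{23}W_{13},
\end{aligned}
\]
where $\chi$ is the flip. We often write $\Delta$ for $\Delta_\GG$. The left regular representation is a unitary $V\in\Linf(\GG)\vtens\Linf(\hh{\GG})'$ such that $\Delta(x)=V^*(\I\tens x)V$, and its second leg generates $\Linf(\hh{\GG})'$. We have $\Linf(\GG)\cap\Linf(\hh{\GG})=\CC\I$.

The right Haar weight $\hh{\psi}$ of $\hh{\GG}$ has a canonical G.N.S.~map $\hh{\eta}$ with values in $\Ltwo(\GG)$. Let $\hh{J}$, $\hh{\nabla}$ and $\hh{\sigma}$ be its modular conjugation, operator and group. By \cite[Proposition 2.1]{KVvN}, applied to the opposite quantum group, the unitary antipode and the scaling group of $\GG$ are given by
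\begin{equation}\label{Rtau}
R(x)=\hh{J}x^*\hh{J},\qquad\tau_t(x)=\hh{\nabla}^{-it}x\hh{\nabla}^{it},\qquad x\in\Linf(\GG).
\end{equation}
(The sign of $t$ depends on conventions and plays no role below.)

All von Neumann subalgebras are unital, and $\sA\vee\sB$ is the von Neumann algebra generated by $\sA$ and $\sB$. No separability is assumed.

\subsection{Coideals and closed quantum subgroups}\label{coid}

A \emph{left coideal} is a von Neumann subalgebra $\sL\subset\Linf(\GG)$ with $\Delta(\sL)\subset\Linf(\GG)\vtens\sL$. By \cite[Corollary 2.7]{proj} every left coideal satisfies
\begin{equation}\label{Pod}
\sL=\overline{\operatorname{span}}^{\,\mathrm{w}}\bigl\{(\omega\tens\id)\Delta(x)\bigm|x\in\sL,\ \omega\in\Linf(\GG)_*\bigr\}.
\end{equation}
Its \emph{co-dual} $\dd{\sL}=\sL'\cap\Linf(\hh{\GG})$ is a left coideal in $\Linf(\hh{\GG})$, and by \cite[Theorem 3.9]{emb}
\begin{equation}\label{bidual}
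\sL=\dd{\sL}'\cap\Linf(\GG).
\end{equation}
Following \cite{ext}, we call $\sL$ \emph{normal} if $W(\I\tens\sL)W^*\subset\Linf(\hh{\GG})\vtens\sL$. We call it \emph{strongly normal} if $\tau_t(\sL)=\sL$ for all $t$ and $\hh{R}(\dd{\sL})=\dd{\sL}$. Combining \cite[Propositions 3.2 and 4.3]{ext} with \eqref{bidual} gives:
\begin{enumerate}
\item[(C1)] $\sL$ is preserved by $\tau$ if and only if $\dd{\sL}$ is preserved by $\hh{\tau}$;
\item[(C2)] $\sL$ is normal if and only if $\dd{\sL}$ is an invariant subalgebra of $\Linf(\hh{\GG})$.
\end{enumerate}

An invariant subalgebra $\sM$ preserved by $R$ and $\tau$ is called a \emph{Baaj--Vaes subalgebra}. For such $\sM$ the pair $(\sM,\Delta|_\sM)$ is a locally compact quantum group (\cite[Proposition A.5]{BV}, numbered 10.5 in the preprint). Conversely, an invariant subalgebra admitting Haar weights is a Baaj--Vaes subalgebra (\cite[Proposition 5.45]{KV}).

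Closed quantum subgroups are meant in the sense of Vaes: $\KK$ is a closed quantum subgroup of $\GG$ when $\Linf(\hh{\KK})$, with its comultiplication, is identified with a Baaj--Vaes subalgebra of $\Linf(\hh{\GG})$. The co-dual of this subalgebra is denoted by $\Linf(\GG/\KK)$. The associated left quantum group homomorphism $\varrho\colon\Linf(\GG)\to\Linf(\KK)\vtens\Linf(\GG)$ is normal, unital and injective, and
\begin{equation}\label{rho}
(\id\tens\varrho)W=W^\KK_{12}W_{13},\qquad
\bigl\{x\bigm|\varrho(x)=\I\tens x\bigr\}=R\bigl(\Linf(\GG/\KK)\bigr)
\end{equation}
(\cite[Theorem 5.5]{MRW}, \cite[Proposition 3.3]{ext}).

\subsection{Weights}

For a normal semifinite faithful (n.s.f.) weight $\mu$ on a von Neumann algebra $\sA$ we write $\fN_\mu=\{a\mid\mu(a^*a)<\infty\}$. Its G.N.S.~map, modular conjugation and modular group are $\eta_\mu$, $J_\mu$ and $\sigma^\mu$. We need three standard facts.
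\begin{enumerate}
\item[(W1)] An element $y\in\sA$ belongs to $\Dom(\sigma^\mu_{i/2})$ if and only if there is a constant $C$ such that $\mu(y^*a^*ay)\leq C\mu(a^*a)$ for all $a\in\fN_\mu$. In that case $\eta_\mu(ay)=J_\mu\sigma^\mu_{i/2}(y)^*J_\mu\eta_\mu(a)$ for $a\in\fN_\mu$ (\cite[Lemma VIII.3.18]{Tak}).
\item[(W2)] If $T$ is an n.s.f.~operator valued weight from $\sB\supset\sA$ to $\sA$, then $\mu\comp T$ is an n.s.f.~weight whose modular group preserves $\sA$ and restricts there to $\sigma^\mu$ (\cite[Theorem 4.7]{Haa}).
\item[(W3)] The weight $\mu$ is the sum of a family of normal positive functionals (\cite[\S5]{Str}).
\end{enumerate}

\subsection{Crossed products and dual weights}\label{cross}

The results in this subsection are from \cite[Sections 2 and 3]{Vaes}. They are stated there for left actions; the right-handed versions follow by passing to the opposite quantum group and reversing the order of tensor factors.

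Let $\beta\colon\sA\to\sA\vtens\Linf(\GG)$ be a right action. The crossed product is
\[
\sA\rtimes\GG=\beta(\sA)\vee\bigl(\I\tens\Linf(\hh{\GG})\bigr).
\]
The dual action $\hh{\beta}\colon\sA\rtimes\GG\to(\sA\rtimes\GG)\vtens\Linf(\hh{\GG})$ sends $\beta(a)$ to $\beta(a)\tens\I$ and $\I\tens y$ to $\I\tens\chi(\Delta_{\hh{\GG}}(y))$. The map $T_\beta=(\id\tens\hh{\psi})\comp\hh{\beta}$ is an n.s.f.~operator valued weight from $\sA\rtimes\GG$ to $\beta(\sA)$.

Given an n.s.f.~weight $\mu$ on $\sA$, the \emph{dual weight} is $\nu=\mu\comp\beta^{-1}\comp T_\beta$. By the strong form of invariance of Haar weights \cite[Proposition 3.1]{KVvN}, we have $T_\beta(\I\tens c)=\hh{\psi}(c)\I$ for every positive $c\in\Linf(\hh{\GG})$, whether or not $\hh{\psi}(c)$ is finite. Hence
\begin{equation}\label{dual1}
\nu\bigl(\beta(a)^*(\I\tens c)\beta(a)\bigr)=\mu(a^*a)\,\hh{\psi}(c),\qquad0\neq a\in\fN_\mu,\quad c\in\Linf(\hh{\GG})_+.
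\end{equation}
Represent $\sA$ on the G.N.S.~space $\Ltwo(\sA)$ of $\mu$. The resulting representation of $\sA\rtimes\GG$ on $\Ltwo(\sA)\tens\Ltwo(\GG)$ is the G.N.S.~representation of $\nu$, with
\begin{equation}\label{dual2}
\eta_\nu\bigl((\I\tens b)\beta(a)\bigr)=\eta_\mu(a)\tens\hh{\eta}(b),\qquad a\in\fN_\mu,\quad b\in\fN_{\hh{\psi}}.
\end{equation}
The unitary $J_\nu(J_\mu\tens\hh{J})$ implements $\beta$, which can be written as
\begin{equation}\label{dual3}
\beta(a)=J_\nu(J_\mu aJ_\mu\tens\I)J_\nu,\qquad a\in\sA.
\end{equation}

For a left action $\alpha\colon\sA\to\Linf(\GG)\vtens\sA$ the crossed product is $\GG\ltimes\sA=\alpha(\sA)\vee(\Linf(\hh{\GG})'\tens\I)$. The dual action $\hh{\alpha}\colon\GG\ltimes\sA\to\Linf(\hh{\GG})'\vtens(\GG\ltimes\sA)$ sends $\alpha(a)$ to $\I\tens\alpha(a)$ and $y\tens\I$ to $\check{\Delta}(y)\tens\I$. Here $\check{\Delta}$ is a comultiplication on $\Linf(\hh{\GG})'$ depending only on $\GG$. If $\check{\psi}$ is its right Haar weight, then $T_\alpha=(\check{\psi}\tens\id)\comp\hh{\alpha}$ is an n.s.f.~operator valued weight from $\GG\ltimes\sA$ to $\alpha(\sA)$.

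\section{Invariant subalgebras}\label{invSect}

Throughout this section $\sM\subset\Linf(\GG)$ is a von Neumann subalgebra with $\Delta(\sM)\subset\sM\vtens\sM$. The restriction of $\Delta$ to $\sM$ is both a left and a right action of $\GG$, so we have two crossed products
\[
\GG\ltimes\sM\subset\B(\Ltwo(\GG))\vtens\sM,\qquad\sM\rtimes\GG\subset\sM\vtens\B(\Ltwo(\GG)).
\]
Fix any n.s.f.~weight $\mu$ on $\sM$ and let $\nu$ be the dual weight on $\sM\rtimes\GG$.

Put $\Delta^{(2)}=(\Delta\tens\id)\comp\Delta$ and define four subalgebras of $\B(\Ltwo(\GG))\vtens\sM\vtens\B(\Ltwo(\GG))$:
\[
\begin{aligned}
\sQ_0&=\Delta^{(2)}(\sM),&\qquad\sQ_\ell&=\sQ_0\vee\bigl(\Linf(\hh{\GG})'\tens\I\tens\I\bigr),\\
\sQ_r&=\sQ_0\vee\bigl(\I\tens\I\tens\Linf(\hh{\GG})\bigr),&\sQ&=\sQ_\ell\vee\sQ_r.
\end{aligned}
\]
Let $\alpha$ be the restriction of $\Delta\tens\id$ to $\sM\rtimes\GG$. For $x\in\sM$ and $y\in\Linf(\hh{\GG})$ we have
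\begin{equation}\label{alphagen}
\alpha(\Delta(x))=(\id\tens\Delta)\Delta(x)\in\Linf(\GG)\vtens\Delta(\sM),\qquad\alpha(\I\tens y)=\I\tens\I\tens y.
\end{equation}
Thus $\alpha$ is a left action of $\GG$ on $\sM\rtimes\GG$. Its range is $\sQ_r$ and its crossed product is $\sQ$. Symmetrically, the restriction $\beta$ of $\id\tens\Delta$ to $\GG\ltimes\sM$ is a right action with range $\sQ_\ell$, whose crossed product is also $\sQ$. Section \ref{cross} now provides n.s.f.~operator valued weights $T_\alpha$ from $\sQ$ to $\sQ_r$ and $T_\beta$ from $\sQ$ to $\sQ_\ell$.

\begin{lemma}\label{relcomm}
We have $\sQ_r\cap\sQ_\ell'=\alpha(\I\tens\dd{\sM})$.
\end{lemma}

\begin{proof}
The algebra $\sQ_\ell$ is contained in $\B(\Ltwo(\GG))\vtens\sM\vtens\sM$, so it commutes with $\alpha(\I\tens\dd{\sM})=\I\tens\I\tens\dd{\sM}$.

For the opposite inclusion observe that
\begin{equation}\label{alphaV}
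\alpha(z)=V_{23}^*z_{13}V_{23},\qquad z\in\sM\rtimes\GG.
\end{equation}
Indeed, by \eqref{alphagen} this holds on the generators, because $V$ implements $\Delta$ and its second leg commutes with $\Linf(\hh{\GG})$.

Suppose that $\alpha(z)$ commutes with $\sQ_\ell$. By \eqref{alphaV}, $z$ commutes with $\Linf(\hh{\GG})'\tens\I$. All slices $(\id\tens\omega)z$ therefore lie in $\sM\cap\Linf(\hh{\GG})=\CC\I$, and so $z=\I\tens y$ for some $y\in\B(\Ltwo(\GG))$. Now \eqref{alphaV} reads $\I\tens y=V^*(\I\tens y)V$, which gives $y\in\Linf(\hh{\GG})$. Finally $\alpha(\I\tens y)$ commutes with $\sQ_0=\alpha(\Delta(\sM))$, so $\I\tens y$ commutes with $\Delta(\sM)$. By \eqref{Pod} we get $y\in\sM'$.
\end{proof}

\begin{lemma}\label{square}
There is an n.s.f.~weight $\Phi$ on $\sQ$ such that for all $t\in\RR$
\[
\sigma^\Phi_t(\sQ_\ell)=\sQ_\ell\qquad\text{and}\qquad\sigma^\Phi_t\comp\alpha=\alpha\comp\sigma^\nu_t.
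\]
\end{lemma}

\begin{proof}
The dual action $\hh{\alpha}$ is trivial on $\sQ_r$ and acts by comultiplication on $\Linf(\hh{\GG})'\tens\I\tens\I$. The dual action $\hh{\beta}$ is trivial on $\sQ_\ell$ and acts by the flipped comultiplication on $\I\tens\I\tens\Linf(\hh{\GG})$. Checking on the three generating subalgebras of $\sQ$, we find
\begin{equation}\label{commute}
(\id\tens\hh{\beta})\comp\hh{\alpha}=(\hh{\alpha}\tens\id)\comp\hh{\beta}.
\end{equation}
The same description shows that the isomorphism $\alpha\colon\sM\rtimes\GG\to\sQ_r$ carries the dual action on $\sM\rtimes\GG$ to the restriction of $\hh{\beta}$. Hence it carries the canonical operator valued weight of $\sM\rtimes\GG$ to the restriction $S_r$ of $T_\beta$ to $\sQ_r$. In particular $S_r$ is an n.s.f.~operator valued weight from $\sQ_r$ to $\sQ_0$, and for the weight $\mu_0=\mu\comp(\Delta^{(2)})^{-1}$ on $\sQ_0$ we have
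\begin{equation}\label{nuS}
\mu_0\comp S_r\comp\alpha=\nu.
\end{equation}
Symmetrically, the restriction $S_\ell$ of $T_\alpha$ to $\sQ_\ell$ is an n.s.f.~operator valued weight from $\sQ_\ell$ to $\sQ_0$.

We claim that $S_r\comp T_\alpha=S_\ell\comp T_\beta$. By (W3) we can write $\check{\psi}=\sum_j\omega_j$ and $\hh{\psi}=\sum_k\omega'_k$ with normal positive functionals $\omega_j,\omega'_k$. The maps $E_j=(\omega_j\tens\id)\comp\hh{\alpha}$ and $E'_k=(\id\tens\omega'_k)\comp\hh{\beta}$ from $\sQ$ to $\sQ$ are normal and positive, and $E_jE'_k=E'_kE_j$ by \eqref{commute}. For $z\in\sQ_+$ and $\omega\in\sQ_*^+$ we have
\[
\langle T_\alpha(z),\omega\rangle=\sum_j\omega(E_jz),\qquad\langle T_\beta(z),\omega\rangle=\sum_k\omega(E'_kz).
\]
Since $T_\alpha(z)$ belongs to the extended positive part of $\sQ_r$, it is the supremum of an increasing sequence of positive elements $z_n\in\sQ_r$. By monotone convergence
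\[
\langle S_r(T_\alpha(z)),\omega\rangle=\sup_n\sum_k\omega(E'_kz_n)=\sum_k\langle T_\alpha(z),\omega\comp E'_k\rangle=\sum_{j,k}\omega(E'_kE_jz).
\]
In the same way $\langle S_\ell(T_\beta(z)),\omega\rangle=\sum_{j,k}\omega(E_jE'_kz)$, and the claim follows.

We may therefore put $\Phi=(\mu_0\comp S_r)\comp T_\alpha=(\mu_0\comp S_\ell)\comp T_\beta$. By (W2), the second expression shows that $\sigma^\Phi$ preserves $\sQ_\ell$. The first expression, together with \eqref{nuS}, shows that $\sigma^\Phi_t\comp\alpha=\alpha\comp\sigma^\nu_t$.
\end{proof}

In the next proof we use the principle that a one-parameter group is determined by its analytic generator, as in \cite[Section 4]{Haa}. The short argument is included.

\begin{proposition}\label{modular}
The group $\hh{\sigma}$ preserves $\dd{\sM}$, and for all $y\in\dd{\sM}$ and $t\in\RR$
\[
\sigma^\nu_t(\I\tens y)=\I\tens\hh{\sigma}_t(y),\qquad J_\nu(\I\tens y)J_\nu=\I\tens\hh{J}y\hh{J}.
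\]
\end{proposition}

\begin{proof}
By Lemma \ref{square}, $\sigma^\Phi$ preserves $\sQ_r$ and $\sQ_\ell$, hence also $\sQ_r\cap\sQ_\ell'$. By Lemma \ref{relcomm} this means that $\sigma^\nu$ preserves $\I\tens\dd{\sM}$. So there is a point-ultraweakly continuous one-parameter group $\kappa$ of automorphisms of $\dd{\sM}$ with
\[
\sigma^\nu_t(\I\tens y)=\I\tens\kappa_t(y),\qquad y\in\dd{\sM}.
\]
Let $\cE\subset\dd{\sM}$ be the set of entire analytic elements for $\kappa$. It is an ultraweakly dense $*$-subalgebra, and $\kappa_z(\cE)=\cE$ for all $z\in\CC$.

Take $y\in\cE$, $a\in\fN_\mu$ and $b\in\fN_{\hh{\psi}}$. Since $\Delta(a)\in\sM\vtens\sM$ and $y\in\sM'$, we have
\[
(\I\tens by)\Delta(a)=(\I\tens b)\Delta(a)(\I\tens y).
\]
By (W1) for $\nu$ and by \eqref{dual2}, this element belongs to $\fN_\nu$ and
\begin{equation}\label{rightmult}
\eta_\nu\bigl((\I\tens by)\Delta(a)\bigr)=J_\nu\bigl(\I\tens\kappa_{i/2}(y)^*\bigr)J_\nu\bigl(\eta_\mu(a)\tens\hh{\eta}(b)\bigr).
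\end{equation}
Choose $a\neq0$, take norms and apply \eqref{dual1}. The result is
\[
\hh{\psi}(y^*b^*by)\leq\|\kappa_{i/2}(y)\|^2\,\hh{\psi}(b^*b),\qquad b\in\fN_{\hh{\psi}}.
\]
Now (W1) for $\hh{\psi}$ shows that $y\in\Dom(\hh{\sigma}_{i/2})$. Together with \eqref{dual2} it also shows that, for all $a$ and $b$, the left hand side of \eqref{rightmult} is $\eta_\mu(a)\tens\hh{J}\hh{\sigma}_{i/2}(y)^*\hh{J}\hh{\eta}(b)$. After taking adjoints we obtain
\begin{equation}\label{plus}
J_\nu\bigl(\I\tens\kappa_{i/2}(y)\bigr)J_\nu=\I\tens\hh{J}\hh{\sigma}_{i/2}(y)\hh{J},\qquad y\in\cE.
\end{equation}
Replacing $y$ by $y^*$ and taking adjoints again, we see that $\cE\subset\Dom(\hh{\sigma}_{-i/2})$ and
\begin{equation}\label{minus}
J_\nu\bigl(\I\tens\kappa_{-i/2}(y)\bigr)J_\nu=\I\tens\hh{J}\hh{\sigma}_{-i/2}(y)\hh{J},\qquad y\in\cE.
\end{equation}
The left hand side of \eqref{plus} for $y$ equals that of \eqref{minus} for $\kappa_i(y)$. Hence $\hh{\sigma}_{i/2}(y)=\hh{\sigma}_{-i/2}(\kappa_i(y))$, that is,
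\begin{equation}\label{generator}
y\in\Dom(\hh{\sigma}_i)\quad\text{and}\quad\hh{\sigma}_i(y)=\kappa_i(y),\qquad y\in\cE.
\end{equation}

As $\kappa_i(\cE)=\cE$, it follows that $\cE\subset\Dom(\hh{\sigma}_{in})$ for every integer $n$. So the elements of $\cE$ are entire analytic for $\hh{\sigma}$ too. Fix $y\in\cE$ and define
\[
f(z)=\hh{\sigma}_{-z}(\kappa_z(y)),\qquad z\in\CC.
\]
By \eqref{generator} we have $f(z+i)=f(z)$. For $0\leq\operatorname{Im}z\leq1$ the three lines theorem and \eqref{generator} give
\[
\|f(z)\|\leq\max\bigl\{\|\kappa_z(y)\|,\|\hh{\sigma}_{-i}(\kappa_z(y))\|\bigr\}\leq\sup_{-1\leq s\leq1}\|\kappa_{is}(y)\|,
\]
so $f$ is bounded on $\CC$. Let $e_n$ be the spectral projection of $\hh{\nabla}$ for the interval $[1/n,n]$. The function
\[
z\longmapsto e_nf(z)e_n=(\hh{\nabla}^{-iz}e_n)\,\kappa_z(y)\,(\hh{\nabla}^{iz}e_n)
\]
is entire and bounded, hence constant. Letting $n\to\infty$ we get $f(z)=y$, so $\kappa_z(y)=\hh{\sigma}_z(y)$ for all $z\in\CC$.

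By density of $\cE$ we conclude that $\kappa_t=\hh{\sigma}_t$ on $\dd{\sM}$ for $t\in\RR$. Moreover \eqref{plus} now says that $J_\nu(\I\tens y)J_\nu=\I\tens\hh{J}y\hh{J}$ for all $y\in\kappa_{i/2}(\cE)=\cE$, and hence for all $y\in\dd{\sM}$.
\end{proof}

\begin{theorem}\label{main}
Let $\GG$ be a locally compact quantum group and let $\sM\subset\Linf(\GG)$ be a von Neumann subalgebra such that $\Delta_\GG(\sM)\subset\sM\vtens\sM$. Then $R(\sM)=\sM$ and $\tau_t(\sM)=\sM$ for all $t\in\RR$. Consequently $(\sM,\Delta_\GG|_\sM)$ is a locally compact quantum group.
\end{theorem}

\begin{proof}
Conjugation by $\hh{\nabla}^{it}$ preserves $\dd{\sM}$ by Proposition \ref{modular}, and it preserves $\Linf(\GG)$ by \eqref{Rtau}. So it preserves $\dd{\sM}'\cap\Linf(\GG)$, which is $\sM$ by \eqref{bidual}. Thus $\tau_t(\sM)=\sM$.

Next let $x\in\sM$ and $y\in\dd{\sM}$. The operators $J_\mu xJ_\mu\tens\I$ and $\I\tens y$ on $\Ltwo(\sM)\tens\Ltwo(\GG)$ commute. Conjugate both by $J_\nu$. By \eqref{dual3} and Proposition \ref{modular} we find that $\Delta(x)$ commutes with $\I\tens\hh{J}y\hh{J}$. In view of \eqref{Pod}, $\hh{J}y\hh{J}$ commutes with $\sM$, so $y$ commutes with $\hh{J}\sM\hh{J}=R(\sM)$. Therefore
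\[
R(\sM)\subset\dd{\sM}'\cap\Linf(\GG)=\sM,
\]
and equality holds because $R^2=\id$. The last assertion follows from the Baaj--Vaes theorem.
\end{proof}

\begin{corollary}\label{coeff}
Let $\delta\colon\sA\to\Linf(\GG)\vtens\sA$ be an action of $\GG$ on a von Neumann algebra. The von Neumann algebra generated by the slices $(\id\tens\omega)\delta(a)$, with $a\in\sA$ and $\omega\in\sA_*$, is a Baaj--Vaes subalgebra of $\Linf(\GG)$. So is the von Neumann algebra generated by the coefficients of any unitary representation of $\GG$.
\end{corollary}

\begin{proof}
Call the algebra in question $\sB$. In the first case $\delta(\sA)\subset\sB\vtens\sA$, so
\[
(\Delta\tens\id)\delta(a)=(\id\tens\delta)\delta(a)\in\sB\vtens\sB\vtens\sA,
\]
and slicing the last leg shows that $\sB$ is invariant. For a representation $X$ invariance follows in the same way from $(\id\tens\Delta)X=X_{12}X_{13}$. In both cases Theorem \ref{main} applies.
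\end{proof}

\section{Normal coideals}\label{normalSect}

\begin{theorem}\label{normalThm}
Let $\GG$ be a locally compact quantum group. For any left coideal $\sL\subset\Linf(\GG)$ the following are equivalent:
\begin{enumerate}
\item\label{n1} $\sL$ is normal,
\item\label{n2} $\sL$ is strongly normal,
\item\label{n3} $\sL=\Linf(\GG/\KK)$ for a closed quantum subgroup $\KK$ of $\GG$.
\end{enumerate}
The subgroup in \eqref{n3} is determined by $\Linf(\hh{\KK})=\dd{\sL}$.
\end{theorem}

\begin{proof}
If $\sL$ is normal then $\dd{\sL}$ is invariant by (C2). Theorem \ref{main}, applied to $\hh{\GG}$, shows that $\dd{\sL}$ is preserved by $\hh{R}$ and $\hh{\tau}$. By (C1), $\sL$ is preserved by $\tau$, so it is strongly normal.

If $\sL$ is strongly normal then the left coideal $\dd{\sL}$ is preserved by $\hh{R}$. Since $\hh{R}$ reverses the comultiplication, $\dd{\sL}$ is also a right coideal, hence an invariant subalgebra. By (C1) it is a Baaj--Vaes subalgebra, so $\dd{\sL}=\Linf(\hh{\KK})$ for a closed quantum subgroup $\KK$. Then $\sL=\Linf(\GG/\KK)$ by \eqref{bidual}.

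Finally, if \eqref{n3} holds then $\dd{\sL}=\Linf(\hh{\KK})$ by \eqref{bidual} for $\hh{\GG}$, and $\sL$ is normal by (C2).
\end{proof}

\section{Quantum groups with projection}\label{projSect}

A locally compact quantum group $\GG$ has a \emph{projection onto} $\HH$ (\cite{proj}) if the following data are given. First, $\Linf(\HH)$ is embedded, compatibly with comultiplications, as a von Neumann subalgebra $\sL\subset\Linf(\GG)$. Secondly, there is a right action $\vth\colon\Linf(\GG)\to\Linf(\GG)\vtens\sL$ of $\HH$ with
\[
(\Delta\tens\id)\comp\vth=(\id\tens\vth)\comp\Delta,\qquad\vth|_\sL=\Delta|_\sL.
\]
An isomorphism of quantum groups with projection onto $\HH$ is an isomorphism of quantum groups which respects the embeddings and the maps $\vth$.

We need the following facts from \cite{proj} and \cite[Section 5 and proof of Theorem 6.3]{ext}. The dual $\hh{\GG}$ has a projection onto $\hh{\HH}$, so $W^\HH$ has a copy $U\in\Linf(\hh{\HH})\vtens\sL\subset\Linf(\hh{\GG})\vtens\Linf(\GG)$. We have $\vth(x)=U(x\tens\I)U^*$. The corresponding left action $\thL\colon\Linf(\GG)\to\sL\vtens\Linf(\GG)$ satisfies $(\id\tens\thL)\comp\Delta=(\vth\tens\id)\comp\Delta$ and $\thL|_\sL=\Delta|_\sL$, and
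\begin{equation}\label{thW}
(\id\tens\vth)W=W_{12}U_{13},\qquad(\id\tens\thL)W=U_{12}W_{13}.
\end{equation}
The fixed point algebra $\sN=\{x\mid\vth(x)=x\tens\I\}$ is a left coideal, and the fixed point algebra of the dual projection is $\dd{\sL}$. The unitaries
\[
F=WU^*,\qquad D=U^*W=(\hh{R}\tens R)F
\]
have second legs generating $\sN$ and $R(\sN)$ respectively. In particular $\Linf(\GG)=\sN\vee\sL$.

Since $W$ and $U$ implement the same map on $\sL$, the unitary $D$ commutes with $\sL\tens\I$. Hence
\begin{equation}\label{legs}
D\in\dd{\sL}\vtens R(\sN),\qquad F\in\hh{R}(\dd{\sL})\vtens\sN.
\end{equation}

\begin{theorem}\label{projThm}
Let $\GG$ be a locally compact quantum group with projection onto $\HH$ and let $\sK\subset\Linf(\HH)$ be a left coideal. The following are equivalent:
\begin{enumerate}
\item\label{p1} $\sK$ is normal in $\Linf(\GG)$,
\item\label{p2} $\sK$ is strongly normal in $\Linf(\GG)$,
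\item\label{p3} $\sK$ is normal in $\Linf(\HH)$ and commutes with $R(\sN)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions \eqref{p1} and \eqref{p2} are equivalent by Theorem \ref{normalThm}. If $\sK$ commutes with $R(\sN)$, then $W=UD$ and \eqref{legs} give $W(\I\tens x)W^*=U(\I\tens x)U^*$ for $x\in\sK$. In this case normality of $\sK$ in $\Linf(\GG)$ and in $\Linf(\HH)$ are the same condition. It remains to show that \eqref{p1} forces $\sK$ to commute with $R(\sN)$.

Assume \eqref{p1} and let $x\in\sK$. The element $W(\I\tens x)W^*$ lies in $\Linf(\hh{\GG})\vtens\sL$, so $\id\tens\vth$ and $\id\tens\Delta$ agree on it. By \eqref{thW} this means that
\[
W_{12}U_{13}\,\Delta(x)_{23}\,U_{13}^*W_{12}^*=W_{12}W_{13}\,\Delta(x)_{23}\,W_{13}^*W_{12}^*.
\]
Thus $D_{13}$ commutes with $\Delta(x)_{23}$. Slicing the middle leg and using \eqref{Pod}, we see that $D$ commutes with $\I\tens\sK$. As the second leg of $D$ generates $R(\sN)$, the proof is complete.
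\end{proof}

\begin{remark}\label{KSrem}
The coideal $\sK=\sL$ is trivially normal in $\Linf(\HH)$ and satisfies $R(\sL)=\sL$. For this choice we recover the criterion of \cite[Theorem 6.3]{ext}: $\sL$ is normal, or equivalently strongly normal, exactly when it commutes with $\sN$.
\end{remark}

\section{Extensions of quantum groups}\label{extSect}

We use the definition of \cite{VV} in the form given in \cite[Definition 6.1]{ext}. Thus $\GG$ is an \emph{extension of $\HH$ by $\KK$} if $\KK$ is a closed quantum subgroup of $\GG$ and $\Linf(\HH)$ is embedded in $\Linf(\GG)$, compatibly with comultiplications, with image $\Linf(\GG/\KK)$. Extensions can now be recognized without mention of Haar weights, antipodes or scaling groups.

\begin{corollary}
A von Neumann subalgebra $\sL\subset\Linf(\GG)$ is the image of $\Linf(\HH)$ for some presentation of $\GG$ as an extension if and only if
\[
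W(\sL\tens\I)W^*\subset\sL\vtens\sL\qquad\text{and}\qquad W(\I\tens\sL)W^*\subset\Linf(\hh{\GG})\vtens\sL.
\]
\end{corollary}

\begin{proof}
The two conditions say that $\sL$ is invariant and normal. Apply Theorems \ref{main} and \ref{normalThm}.
\end{proof}

For $\GG$ with projection onto $\HH$, being an extension of $\HH$ always refers to the given embedding of $\Linf(\HH)$. By Remark \ref{KSrem} it is equivalent to commutation of $\sL$ and $\sN$. We will now find all quantum groups for which this happens. The algebraic model for the answer is the fact that a Radford biproduct \cite{Rad} with trivial action is a smash coproduct in the sense of Molnar \cite{Mol}.

Recall that a left action $\delta\colon\sA\to\Linf(\Gamma)\vtens\sA$ of a locally compact group $\Gamma$ is the same thing as a continuous family $(\delta_g)_{g\in\Gamma}$ of automorphisms of $\sA$ with $\delta_{gh}=\delta_h\comp\delta_g$. The element $\delta(a)$ is the function $g\mapsto\delta_g(a)$.

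\begin{definition}\label{datum}
A \emph{semidirect datum} over $\HH$ is a triple $(\KK,\Gamma,\delta)$, where
\begin{enumerate}
\item $\KK$ is a locally compact quantum group,
\item $\Gamma$ is a locally compact group and $\Linf(\Gamma)$ is embedded, compatibly with comultiplications, as a von Neumann subalgebra of the center of $\Linf(\HH)$,
\item $\delta$ is a left action of $\Gamma$ on $\Linf(\KK)$ such that $\Delta_\KK\comp\delta_g=(\delta_g\tens\delta_g)\comp\Delta_\KK$ for all $g\in\Gamma$,
\item\label{minimal} the slices $(\id\tens\omega)\delta(x)$ generate $\Linf(\Gamma)$.
\end{enumerate}
An isomorphism of two such data is an isomorphism of the quantum groups $\KK$ intertwining the maps $\delta$, viewed as actions of $\HH$.
\end{definition}

Condition \eqref{minimal} serves only to make $\Gamma$ unique.

To construct a quantum group from a datum we use the double crossed product of Baaj and Vaes \cite[Theorem 5.3]{BV}. Let $(\sM_1,\Delta_1)$ and $(\sM_2,\Delta_2)$ be locally compact quantum groups and let $m$ be an automorphism of $\sM_1\vtens\sM_2$ such that
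\begin{equation}\label{matching}
(\Delta_1\tens\id)\comp m=m_{23}\comp m_{13}\comp(\Delta_1\tens\id),\qquad(\id\tens\Delta_2)\comp m=m_{13}\comp m_{12}\comp(\id\tens\Delta_2).
\end{equation}
Their theorem says that $\sM_1\vtens\sM_2$ with the comultiplication $(\id\tens(\chi\comp m)\tens\id)\comp((\chi\comp\Delta_1)\tens\Delta_2)$ is then a locally compact quantum group.

\begin{proposition}\label{construct}
For every semidirect datum $(\KK,\Gamma,\delta)$ over $\HH$ the formula
\begin{equation}\label{semi}
\Delta(x\tens h)=\bigl((\id\tens\delta)\Delta_\KK(x)\bigr)_{123}\,\Delta_\HH(h)_{24},\qquad x\in\Linf(\KK),\ h\in\Linf(\HH),
\end{equation}
makes $\Linf(\KK)\vtens\Linf(\HH)$ the algebra of functions on a locally compact quantum group $\KK\rtimes_\delta\HH$. With the embedding $h\mapsto\I\tens h$ and with $\vth=\id\tens\Delta_\HH$, it has a projection onto $\HH$ and is an extension of $\HH$. This quantum group with projection determines the datum up to isomorphism.
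\end{proposition}

\begin{proof}
Let $u\in\B(\Ltwo(\KK))\vtens\Linf(\Gamma)$ be the unitary whose value at $g$ is the standard implementation of $\delta_g$. Since $\Linf(\Gamma)$ is central in $\Linf(\HH)$, the map $m=\Ad u$ is an automorphism of $\Linf(\KK)\vtens\Linf(\HH)$ with
\[
m(x\tens\I)=\chi(\delta(x)),\qquad m(\I\tens h)=\I\tens h.
\]
Take $\Delta_1=\chi\comp\Delta_\KK$ and $\Delta_2=\Delta_\HH$. On elements $\I\tens h$ the identities \eqref{matching} are clear. On elements $x\tens\I$ they reduce to $\Delta_1\comp\delta_g=(\delta_g\tens\delta_g)\comp\Delta_1$ and $\delta_{gg'}=\delta_{g'}\comp\delta_g$. So the double crossed product exists, and its comultiplication is \eqref{semi}.

By \eqref{semi}, the embedding of $\Linf(\HH)$ respects comultiplications and $\vth$ agrees with $\Delta$ on its image. Both $(\Delta\tens\id)\comp\vth$ and $(\id\tens\vth)\comp\Delta$ send $x\tens h$ to
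\[
\bigl((\id\tens\delta)\Delta_\KK(x)\bigr)_{123}\,\Delta^{(2)}_\HH(h)_{245}.
\]
Thus we have a projection onto $\HH$. Its fixed point algebra is $\sN=\Linf(\KK)\tens\I$, which commutes with $\I\tens\Linf(\HH)$. Hence $\KK\rtimes_\delta\HH$ is an extension of $\HH$.

To recover the datum, identify $\sN$ with $\Linf(\KK)$. From \eqref{semi} and $(\Delta_\HH\tens\id)\comp\delta=(\id\tens\delta)\comp\delta$ we get
\[
(\id\tens\delta)\Delta(x)=(\vth\tens\id)\Delta(x)=(\id\tens\thL)\Delta(x),\qquad x\in\sN.
\]
By \eqref{Pod} this gives $\delta=\thL|_\sN$. The algebra $\Linf(\Gamma)$ is then determined by condition \eqref{minimal} of Definition \ref{datum}. Finally $\Delta_\KK$ is determined by \eqref{semi}, because $\delta$ is injective.
\end{proof}

\begin{theorem}\label{class}
Let $\GG$ be a locally compact quantum group with projection onto $\HH$. Then $\GG$ is an extension of $\HH$ if and only if it is isomorphic, as a quantum group with projection, to $\KK\rtimes_\delta\HH$ for a semidirect datum $(\KK,\Gamma,\delta)$ over $\HH$. The datum is unique up to isomorphism, and $\GG$ is an extension of $\HH$ by $\KK$.
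\end{theorem}

\begin{proof}
Sufficiency and uniqueness are contained in Proposition \ref{construct}. Assume that $\GG$ is an extension of $\HH$ by $\KK$. Then $\sL$ commutes with $\sN$, and $\dd{\sL}=\Linf(\hh{\KK})$ is preserved by $\hh{R}$. By \eqref{legs} we have $F\in\Linf(\hh{\KK})\vtens\sN$.

We first identify the algebra $\Linf(\GG)$ by means of Fell absorption. Since $\sL$ and $\sN$ commute, so do $U_{23}$ and $F_{13}$. Hence
\[
(\Delta_{\hh{\KK}}\tens\id)F=W_{23}W_{13}U_{13}^*U_{23}^*=F_{23}U_{23}F_{13}U_{23}^*=F_{23}F_{13}.
\]
With $\Linf(\hh{\KK})$ represented on $\Ltwo(\KK)$, this reads $(W^\KK_{12})^*F_{23}W^\KK_{12}=F_{13}F_{23}$, or
\begin{equation}\label{Fell}
F_{23}^*W^\KK_{12}F_{13}F_{23}=W^\KK_{12}.
\end{equation}
Let $\varrho$ be as in \eqref{rho}. It is trivial on $R(\sL)=\sL$, so $(\id\tens\varrho)F=W^\KK_{12}W_{13}U_{13}^*=W^\KK_{12}F_{13}$. Define an injective normal unital $*$-homomorphism
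\[
\Theta\colon\Linf(\GG)\longrightarrow\B(\Ltwo(\KK))\vtens\Linf(\GG),\qquad\Theta(x)=F^*\varrho(x)F.
\]
By \eqref{Fell} we have $(\id\tens\Theta)F=W^\KK_{12}$, so $\Theta(\sN)=\Linf(\KK)\tens\I$. For $h\in\sL$ we have $\Theta(h)=F^*(\I\tens h)F=\I\tens h$. As $\Linf(\GG)=\sN\vee\sL$, the map $\Theta$ is an isomorphism onto $\Linf(\KK)\vtens\sL$.

From now on we use $\Theta$ to identify $\sN$ with $\Linf(\KK)$ and $\Linf(\GG)$ with $\sN\vtens\sL$. Then $\vth=\id\tens\Delta_\HH$, since the two maps agree on $\sN$ and on $\sL$. The unitary $F$ becomes $W^\KK$, so $(\id\tens\Delta_\KK)F=F_{12}F_{13}$.

Next put $\delta=\thL|_\sN$ and $Y=(\id\tens\delta)F$. From \eqref{thW} and $(\id\tens\Delta)U=U_{12}U_{13}$ we obtain
\begin{equation}\label{Y}
Y=U_{12}F_{13}U_{12}^*,\qquad(\id\tens\Delta)F=W_{12}W_{13}U_{13}^*U_{12}^*=F_{12}Y.
\end{equation}
The first formula shows that $\delta(\sN)\subset\sL\vtens\sN$, so $\delta$ is a left action of $\HH$ on $\sN$. The second shows that $\Delta(x)=((\id\tens\delta)\Delta_\KK(x))\tens\I$ when $x$ is a slice of $F$, and hence for all $x\in\sN$. Therefore $\Delta$ is given by \eqref{semi}.

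We now construct $\Gamma$. The algebra $\delta(\sN)=\thL(\sN)$ commutes with $\thL(\sL)=\Delta_\HH(\sL)$. Being contained in $\sL\vtens\sN$, it also commutes with $\I\tens\sL$. By the cancellation property of $\HH$ these two algebras generate $\sL\vtens\sL$, so $\delta(\sN)$ commutes with $\sL\tens\I$. The slices $(\id\tens\omega)\delta(x)$ therefore generate a subalgebra of the center of $\sL$. By Corollary \ref{coeff} it is a Baaj--Vaes subalgebra. It is commutative, so it equals $\Linf(\Gamma)$ for a locally compact group $\Gamma$, and $\delta$ is an action of $\Gamma$.

It remains to check that $\Gamma$ acts by automorphisms of $\KK$. By \eqref{Y},
\[
(\id\tens\id\tens\Delta_\KK)Y=U_{12}F_{13}F_{14}U_{12}^*=Y_{123}Y_{124}.
\]
With respect to its second leg, $Y$ is the strongly continuous function $g\mapsto(\id\tens\delta_g)F$ on $\Gamma$. Both sides of the last identity are thus continuous functions on $\Gamma$, and they agree at every $g$:
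\[
\bigl(\id\tens(\Delta_\KK\comp\delta_g)\bigr)F=(\id\tens\delta_g\tens\delta_g)(F_{12}F_{13})=\bigl(\id\tens((\delta_g\tens\delta_g)\comp\Delta_\KK)\bigr)F.
\]
The slices of $F$ generate $\sN$, so $\Delta_\KK\comp\delta_g=(\delta_g\tens\delta_g)\comp\Delta_\KK$. Hence $(\KK,\Gamma,\delta)$ is a semidirect datum and $\GG\cong\KK\rtimes_\delta\HH$.
\end{proof}

\section{Examples}\label{exSect}

\subsection{Direct products}

When $\delta$ is trivial, $\KK\rtimes_\delta\HH$ is the direct product $\KK\times\HH$ with its obvious projection. For many $\HH$ nothing else can occur.

\begin{proposition}
Suppose that $\CC\I$ is the only invariant subalgebra contained in the center of $\Linf(\HH)$. Then a locally compact quantum group with projection onto $\HH$ is an extension of $\HH$ if and only if it is a direct product $\KK\times\HH$.
\end{proposition}

\begin{proof}
In every semidirect datum over $\HH$ the group $\Gamma$ is trivial. Apply Theorem \ref{class}.
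\end{proof}

The assumption holds whenever $\Linf(\HH)$ is a factor. By \cite{TT} it also holds when $\HH$ is the dual of a locally compact group with trivial center.

The next result was proved for classical $\GG$ in \cite[Proposition 7.1]{ext}.

\begin{proposition}
Let $\GG$ be a locally compact quantum group with projection onto $\HH$ which is an extension of $\HH$ by $\KK$. Then $\hh{\GG}$ is an extension of $\hh{\HH}$ if and only if $\GG\cong\KK\times\HH$ as a quantum group with projection.
\end{proposition}

\begin{proof}
By Remark \ref{KSrem} applied to the dual projection, $\hh{\GG}$ is an extension of $\hh{\HH}$ exactly when $\Linf(\hh{\HH})$ commutes with $\dd{\sL}=\Linf(\hh{\KK})$. The first algebra is generated by the first leg of $U$. The second is generated by the first leg of $F$, since $F$ is a copy of $W^\KK$ by the proof of Theorem \ref{class}. So the condition says that $U_{12}$ commutes with $F_{13}$. By \eqref{Y} this holds if and only if $\delta$ is trivial.
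\end{proof}

\subsection{Hopf images}

Let $\phi$ be a morphism from the universal algebra $\mathrm{C}_0^{\mathrm{u}}(\GG)$ to a $\mathrm{C}^*$-algebra $B$. Let $X$ be the unitary obtained by applying $\phi$ to the universal lift of the second leg of $W$. In \cite[Section 2]{JKS} it is shown that the algebra
\[
\sM_\phi=\bigl\{(\id\tens\omega)X\bigm|\omega\in B^*\bigr\}''\subset\Linf(\hh{\GG})
\]
is invariant. The \emph{Hopf image} of $\phi$ is constructed there as the closed quantum subgroup $\KK$ for which $\Linf(\hh{\KK})$ is the smallest Baaj--Vaes subalgebra containing $\sM_\phi$.

By Theorem \ref{main} no enlargement is needed: we always have $\Linf(\hh{\KK})=\sM_\phi$. In particular the Hopf image is all of $\GG$ if and only if $\sM_\phi=\Linf(\hh{\GG})$. The forward implication was obtained in \cite[Theorem 3]{JKS} when $\GG$ is compact or discrete, or when $\ker\phi$ is preserved by the scaling group. It was the only implication missing from that theorem, whose four conditions are therefore equivalent for all $\GG$ and all $\phi$.

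\end{document}
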